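\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Fourier's law for a forced chain]{A short proof of Fourier's law
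for a periodically forced, thermostatted chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a pinned harmonic chain with random velocity flips, thermostatted
at one end and periodically forced at the other. Komorowski, Lebowitz and Olla
proved that the time averaged energy profile of its periodic state becomes
linear as the chain grows. We give a short, self-contained proof. It rests on
one inequality, which bounds the deviation of the covariance matrix from local
equilibrium by the energy current. No resolution of the covariance equations,
a priori energy bound or compactness argument is needed, and the kinetic
temperature is shown to converge uniformly up to the boundary.
\end{abstract}

\maketitle

\section{Introduction}

A body that is shaken at one end and cooled at the other settles into a regime
in which the work supplied is carried away as heat. Fourier's law predicts that
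the temperature then rises linearly towards the shaken end, with a slope
proportional to the power supplied. A purely harmonic chain cannot show this,
because its conductivity is infinite \cite{RLL}. The conductivity becomes
finite if one adds self-consistent reservoirs \cite{BRV,BLL} or random reversals
of the velocities \cite{Luk}.

For the chain with velocity reversals, the prediction was proved by Komorowski,
Lebowitz and Olla \cite{KLO}. The corresponding time dependent problem is
treated in \cite{KLO2}, and extensions are surveyed in \cite{KLOS}. Here we
reprove the theorem of \cite{KLO}, for the same range of parameters, by a few
lines of matrix algebra. No result of these papers is assumed.

\subsection{Description of the model}

Fix $\om_0,\ga,T_-,\theta>0$. The chain has positions $q=(q_0,\dots,q_n)$ and
momenta $p=(p_0,\dots,p_n)$, where $n\ge1$. In vectors and matrices, \emph{an
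index $-1$ is read as $0$ and an index $n+1$ as $n$}. Let $\Phi$ be the
symmetric matrix
\[
 (\Phi q)_x=(2+\om_0^2)q_x-q_{x-1}-q_{x+1},\qquad x=0,\dots,n,
\]
that is, $\om_0^2$ minus the Neumann laplacian. The local and total energies are
\[
 \cE_x=\tfrac12\big[p_x^2+(q_x-q_{x-1})^2+\om_0^2q_x^2\big],\qquad
 \cH=\sum_{x=0}^n\cE_x=\tfrac12\big[|p|^2+q\cdot\Phi q\big].
\]
The dynamics is $\dot q=p$ and
\begin{equation}\label{dyn}
\begin{aligned}
 \dd p_0&=\big[-(\Phi q)_0-2\ga p_0\big]\dd t+\sqrt{4\ga T_-}\,\dd w(t),\\
 \dd p_x&=\big[-(\Phi q)_x+\delta_{x,n}\cF_n(t)\big]\dd t
          -2p_x(t-)\,\dd N_x(\ga t),\qquad x=1,\dots,n.
\end{aligned}
\end{equation}
The standard Wiener process $w$ and the rate one Poisson processes $N_x$ are
all independent. The force is $\cF_n(t)=n^a\cF(t/\theta_n)$, with period
$\theta_n=n^b\theta$. The function $\cF$ is continuous, $1$-periodic and of mean
zero, with Fourier coefficients
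$\tilde\cF(\ell)=\int_0^1e^{-2\pi i\ell t}\cF(t)\dd t$. We assume throughout that
\begin{equation}\label{ass}
 b-a=\tfrac12,\qquad a\le0\le b,\qquad
 \sum_{\ell\in\bbZ}\ell^2|\tilde\cF(\ell)|^2<\infty .
\end{equation}

By It\^o's formula,
$\frac{\dd}{\dd t}\bbE\cE_x=\bbE[j_{x-1,x}-j_{x,x+1}]$, where the currents are
$j_{x,x+1}=-p_x(q_{x+1}-q_x)$ for $0\le x<n$, and
\[
 j_{-1,0}=2\ga(T_--p_0^2),\qquad j_{n,n+1}=-\cF_n(t)p_n .
\]

\subsection{Main results}

A \emph{periodic state} is the family of laws $(\mu_t)_{t\ge0}$ of a solution of
\eqref{dyn} such that $\mu_{t+\theta_n}=\mu_t$ for all $t$.

\begin{theorem}\label{thm:per}
For each $n\ge1$ there is exactly one periodic state. Each $\mu_t$ has finite
second moments and a smooth, strictly positive density, and
$\int p_x^2\,\dd\mu_t\ge T_-$ for all $x$.
\end{theorem}

This is \cite[Theorem 1.1]{KLO}; we prove it in Appendix \ref{app}. Write
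$\bar F(t)=\int F\dd\mu_t$, and let $\av{F}$ be the average of $\bar F(t)$ over
a period. For a deterministic periodic function, $\av{\cdot}$ is simply its time
average. Since $\bar{\cE_x}(t)$ is periodic,
\begin{equation}\label{Jn}
 J_n:=\av{j_{x,x+1}}\quad\text{does not depend on }x\in\{-1,\dots,n\}.
\end{equation}

The main result is Theorem \ref{thm:main}: both $\av{p_x^2}$ and $\av{\cE_x}$
follow the linear profile that starts at $T_-$ and carries the current
$J=\lim nJ_n$. The value of $J$ is given in Theorem \ref{thm:J}. We also recover,
in Theorem \ref{thm:var}, the second result of \cite{KLO}: for a fixed period,
the time oscillations of the mean kinetic energy vanish.

\subsection{About the proof}

The proof in \cite{KLO}, which builds on \cite{BLL}, solves the covariance
equations in the eigenbasis of $\Phi$. Each covariance becomes a kernel acting
on the unknown temperatures, and the kernels are controlled by estimates on
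oscillating sums. These give successively a bound on the total energy, an $H^1$
bound, compactness, local equilibrium and the identification of the limit.

We do not solve the covariance equations. We take a scalar product of one of
them with the position--momentum covariance. This bounds the temperature
gradient, the off-diagonal momentum covariances and the position--momentum
covariances, all at once, by the $\ell^2$ norm of the currents
(Proposition \ref{prop:key}). That norm is $O(n^{-1/2})$. Local equilibrium then
holds at every site, and a telescoping sum gives the profile.

Several ingredients are borrowed. The calculation of $J$ is that of \cite{KLO},
and the covariance equations go back to \cite{RLL,BRV}. The telescoping sum, and
its use together with local equilibrium, come from \cite[Section 4.3]{BLL}; it
is a form of the fluctuation--dissipation relation of \cite{KLO}. The idea of
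bounding the temperature gradient by the current is also in \cite{BLL}, where it
is derived from the spectral solution. Balance identities for sums of squared
covariances are used in \cite{KO} to bound the energy of an unpinned chain, and
related identities for Wigner functions appear in \cite{KOS}. Our scalar product
is a stationary identity of this kind. The contribution of this note is to
extract from it the closed bound of Proposition \ref{prop:key}, and to observe
that this bound replaces all the steps listed above.

\section{Notation}

We write $|\cdot|$ for the Euclidean norm, $e_0,\dots,e_n$ for the standard
basis, and $\nabla f=(f_{x+1}-f_x)_{0\le x<n}$. For matrices,
\[
 A:B=\sum_{x,y}A_{xy}B_{xy},\qquad \|A\|^2=A:A,\qquad [A,B]=AB-BA .
\]
The spectrum of $\Phi$ lies in $[\om_0^2,\om_0^2+4]$. Hence multiplication by
$\Phi$, on either side, is a symmetric operator for this scalar product, with
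spectrum in the same interval. We put $G=\Phi^{-1}$. The constants $C$, and those
implied by $O(\cdot)$, depend neither on $n$ nor on the lattice sites.

\section{Energy transport in the periodic state}

Define
\[
 L(k,\Omega)=\Big[\om_0^2+4\sin^2\frac{\pi k}{2}-\Omega^2\Big]^2+4\ga^2\Omega^2 .
\]
Let $\Omega_\ell=2\pi\ell/\theta$ if $b=0$, and $\Omega_\ell=0$ if $b>0$.

\begin{theorem}\label{thm:J}
Under \eqref{ass},
\begin{equation}\label{J}
 \lim_{n\to\infty}nJ_n=J:=-4\ga\Big(\frac{2\pi}{\theta}\Big)^2
 \sum_{\ell\in\bbZ}\ell^2|\tilde\cF(\ell)|^2
 \int_0^1\frac{\cos^2(\pi k/2)}{L(k,\Omega_\ell)}\,\dd k .
\end{equation}
\end{theorem}

Let $D$ be the root in $(0,1)$ of $D+D^{-1}=2+\om_0^2$, namely
\[
 D=\frac{2}{2+\om_0^2+\om_0\sqrt{\om_0^2+4}} .
\]
This is the constant $1-\om_0^2(G_{\om_0}(0)+G_{\om_0}(1))$ of \cite{KLO}, since
the Green's function of $\om_0^2-\Delta$ on $\bbZ$ is
$G_{\om_0}(x)=D^{|x|}/(D^{-1}-D)$ and $\om_0^2=(1-D)^2/D$.

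\begin{theorem}\label{thm:main}
Assume \eqref{ass} and let $T(u)=T_--4\ga Ju/D$. For every $\varphi\in C[0,1]$,
\begin{equation}\label{weak}
 \lim_{n\to\infty}\frac1n\sum_{x=0}^n\varphi\Big(\frac xn\Big)\av{p_x^2}
 =\lim_{n\to\infty}\frac1n\sum_{x=0}^n\varphi\Big(\frac xn\Big)\av{\cE_x}
 =\int_0^1\varphi(u)T(u)\,\dd u .
\end{equation}
Moreover,
\begin{equation}\label{unif}
 \max_{0\le x\le n}\Big|\av{p_x^2}-T_-+\frac{4\ga J_n}{D}\,x\Big|
 \le\frac{C}{\sqrt n}.
\end{equation}
\end{theorem}

Statement \eqref{weak} is the theorem of \cite[Section 3.2]{KLO}. The estimate
\eqref{unif} is not stated there; it is the analogue of an estimate of
\cite{BLL} for self-consistent reservoirs.

\section{The first moments}\label{sec:first}

\begin{proof}[Proof of Theorem \ref{thm:J}]
Taking expectations in \eqref{dyn} gives
\[
 \dot{\bar q}=\bar p,\qquad
 \dot{\bar p}=-\Phi\bar q-2\ga\bar p+\cF_n(t)e_n .
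\]
Multiply the second equation by $\bar p$ and average over a period:
\begin{equation}\label{work}
 J_n=-\av{\cF_n\bar p_n}=-2\ga\av{|\bar p|^2}.
\end{equation}
With $\Omega=2\pi\ell/\theta_n$, the $\ell$-th Fourier coefficients in time of
the means are
\begin{equation}\label{four}
 \tilde q(\ell)=n^a\tilde\cF(\ell)\,(\Phi-\Omega^2+2i\ga\Omega)^{-1}e_n,\qquad
 \tilde p(\ell)=i\Omega\,\tilde q(\ell).
\end{equation}
The matrix $\Phi$ has eigenvalues $\om_0^2+4\sin^2(\pi k_j/2)$, where
$k_j=j/(n+1)$ and $0\le j\le n$. Its orthonormal eigenvectors are
$\big(\frac{2-\delta_{j,0}}{n+1}\big)^{1/2}\cos\big(\pi k_j(x+\frac12)\big)$.
Therefore $|\tilde q(\ell)|^2=n^{2a}|\tilde\cF(\ell)|^2K_n(\ell)$, where
\[
 K_n(\ell)=\sum_{j=0}^n\frac{2-\delta_{j,0}}{n+1}\,
 \frac{\cos^2(\pi k_j/2)}{L(k_j,2\pi\ell/\theta_n)} .
\]
Distinguishing the cases $\Omega^2\le\om_0^2/2$ and $\Omega^2>\om_0^2/2$, we see
that $L\ge\min\{\om_0^4/4,\,2\ga^2\om_0^2\}$. So $K_n(\ell)\le C$ uniformly in
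$\ell$. For fixed $\ell$, the Riemann sum $K_n(\ell)$ tends to twice the integral
in \eqref{J}. Since $1+2a-2b=0$, Parseval's identity gives
\[
 n\av{|\bar p|^2}=\Big(\frac{2\pi}{\theta}\Big)^2
 \sum_{\ell}\ell^2|\tilde\cF(\ell)|^2K_n(\ell).
\]
Now \eqref{J} follows from \eqref{work} by dominated convergence.
\end{proof}

The same calculation shows that
\begin{equation}\label{means}
 |J_n|=2\ga\av{|\bar p|^2}\le \frac Cn,\qquad
 \av{|\bar q|^2}\le Cn^{2a}\le C .
\end{equation}

\section{The covariance matrix}

\subsection{The covariance equations}

The fluctuations $q'=q-\bar q$ and $p'=p-\bar p$ satisfy
\[
 \dd q'=p'\dd t,\qquad \dd p'=-(\Phi q'+2\ga p')\dd t+\dd M ,
\]
where $\dd M_0=\sqrt{4\ga T_-}\,\dd w$ and
$\dd M_x=-2p_x(t-)[\dd N_x(\ga t)-\ga\dd t]$ for $x\ge1$. The $M_x$ are
orthogonal square integrable martingales, and
\[
 \frac{\dd}{\dd t}\bbE[MM^T]=4\ga\Theta(t),\qquad
 \Theta(t):=\diag\big(T_-,\bar{p_1^2}(t),\dots,\bar{p_n^2}(t)\big).
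\]
By It\^o's formula, the periodic matrices $U(t)=\bbE[q'q'^T]$,
$Z(t)=\bbE[q'p'^T]$ and $V(t)=\bbE[p'p'^T]$ solve
\begin{equation}\label{covt}
\begin{gathered}
 \dot U=Z+Z^T,\qquad \dot Z=V-U\Phi-2\ga Z,\\
 \dot V=-\Phi Z-Z^T\Phi+4\ga(\Theta-V).
\end{gathered}
\end{equation}
From now on $U,Z,V,\Theta$ without a time argument denote time averages.
Averaging \eqref{covt}, and using the symmetry of $U$ and $V$, we get $Z^T=-Z$ and
\begin{gather}
 U\Phi=V-2\ga Z,\qquad \Phi U=V+2\ga Z,\label{cov1}\\
 [\Phi,Z]=4\ga(\Theta-V).\label{cov2}
\end{gather}
We split $V$ into its diagonal and off-diagonal parts,
\[
 V=\Lambda+R,\qquad \Lambda=\diag(\tau_0,\dots,\tau_n),\qquad \tau_x:=V_{xx},
\]
and put $z=(z_x)_{0\le x<n}$, where $z_x:=Z_{x,x+1}$.

\subsection{The basic inequality}

\begin{proposition}\label{prop:key}
We have $\|R\|+\|Z\|+|\nabla\tau|\le C|z|$.
\end{proposition}

\begin{proof}
By \eqref{cov1}, both $\Phi(V-2\ga Z)$ and $(V+2\ga Z)\Phi$ equal $\Phi U\Phi$.
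Hence
\begin{equation}\label{comm}
 [\Phi,\Lambda]=2\ga(\Phi Z+Z\Phi)-[\Phi,R].
\end{equation}
The matrix on the left has entries $-\nabla\tau_x$ at $(x,x+1)$ and
$\nabla\tau_x$ at $(x+1,x)$, and all its other entries vanish. Taking norms in
\eqref{comm} therefore gives
\[
 |\nabla\tau|\le C\varepsilon,\qquad\text{where}\quad
 \varepsilon^2:=\om_0^2\|Z\|^2+\|R\|^2 .
\]
Now take the scalar product of \eqref{comm} with $Z$. Since $\Theta-\Lambda$ is
diagonal and $R$ has zero diagonal, \eqref{cov2} gives
\[
 [\Phi,R]:Z=R:[\Phi,Z]=4\ga\,R:(\Theta-\Lambda-R)=-4\ga\|R\|^2 .
\]
Consequently
\[
 -2\,z\cdot\nabla\tau=2\ga(\Phi Z+Z\Phi):Z+4\ga\|R\|^2\ge4\ga\varepsilon^2 .
\]
Thus $2\ga\varepsilon^2\le|z|\,|\nabla\tau|\le C|z|\,\varepsilon$, and so
$\varepsilon\le C|z|$.
\end{proof}

\subsection{Local equilibrium}

Up to a contribution of the means, $z_x$ is the current. Indeed,
$\av{p_xq_x}=0$ because $\bar{q_x^2}(t)$ is periodic, so \eqref{Jn} gives
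\[
 J_n=-\av{p_xq_{x+1}}=z_x-\av{\bar p_x\,\bar q_{x+1}},\qquad 0\le x<n .
\]
By the Cauchy--Schwarz inequality and \eqref{means},
\begin{equation}\label{zJ}
 \sum_{x=0}^{n-1}|z_x-J_n|\le\av{|\bar p|^2}^{1/2}\av{|\bar q|^2}^{1/2}
 \le\frac{C}{\sqrt n}.
\end{equation}
In particular $|z|\le\sqrt n\,|J_n|+C/\sqrt n=O(n^{-1/2})$. By \eqref{cov1} we
have $U=G\Lambda+G(R+2\ga Z)$. Proposition \ref{prop:key} now shows that,
uniformly in $x$ and $y$,
\begin{equation}\label{loc}
 U_{xy}=G_{xy}\tau_y+O(n^{-1/2}),\qquad \tau_{x+1}=\tau_x+O(n^{-1/2}).
\end{equation}

\section{Convergence of the energy density}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Kinetic energy.} For a matrix $A$ and $0\le x\le n$, put
$h_x(A)=A_{xx}-A_{x-1,x+1}$. The definition of $\Phi$ gives
\begin{equation}\label{tel}
 h_{x+1}(A)-h_x(A)=-[\Phi,A]_{x,x+1},\qquad 0\le x<n .
\end{equation}
We apply this to $G$ and then to $U$.

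As $G$ commutes with $\Phi$, the number $h_x(G)$ does not depend on $x$. Call it
$D_n=G_{00}-G_{01}$. The vector $g_x=D^x+D^{2n+1-x}$, $0\le x\le n$, satisfies
$\Phi g=c\,e_0$ with $c=(1-D)(D^{-1}-D^{2n+1})$. Hence $Ge_0=g/c$ and
\[
 D_n=\frac{g_0-g_1}{c}=D\,\frac{1-D^{2n}}{1-D^{2n+2}} .
\]
So $D_n$ is bounded away from zero and tends to $D$ exponentially fast. By
\eqref{loc} and $|G_{xy}|\le\om_0^{-2}$,
\[
 h_x(U)=D_n\tau_x+O(n^{-1/2}).
\]
On the other hand, $[\Phi,U]=4\ga Z$ by \eqref{cov1}. Summing \eqref{tel} and
using \eqref{zJ}, we find
\[
 h_x(U)-h_0(U)=-4\ga\sum_{y=0}^{x-1}z_y=-4\ga J_nx+O(n^{-1/2}).
\]
Since $|J_nx|\le C$, the last two displays give
\[
 \tau_x=\tau_0-\frac{4\ga J_n}{D}\,x+O(n^{-1/2}).
\]
Finally, $\av{p_x^2}=\tau_x+\av{(\bar p_x)^2}=\tau_x+O(1/n)$ by \eqref{means}, and
$\av{p_0^2}=T_--J_n/(2\ga)$ by \eqref{Jn}. This proves \eqref{unif}. Since
$nJ_n\to J$, both $\av{p_x^2}-T(x/n)$ and $\tau_x-T(x/n)$ tend to zero uniformly
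in $x$. This gives \eqref{weak} for the kinetic energy.

\smallskip
\emph{Total energy.} Let $v_x=U_{xx}-U_{x,x+1}$, so that $v_{-1}=v_n=0$. The
$\tau_x$ are uniformly bounded, hence so are the $v_x$, by \eqref{loc}. As
$Z_{xx}=0$, the diagonal of \eqref{cov1} reads
\[
 \tau_x=\om_0^2U_{xx}+(U_{xx}-U_{x-1,x})+v_x .
\]
Substituting this into the definition of $\cE_x$, we obtain
\[
 \av{\cE_x}=\tau_x+\tfrac12(v_{x-1}-v_x)+\av{\cE_x(\bar q,\bar p)} .
\]
The last terms are nonnegative, and their sum over $x$ is bounded by
\eqref{means}. So they do not contribute to \eqref{weak}. Neither does the middle
term, since
\[
 \frac1n\sum_{x=0}^n\varphi\Big(\frac xn\Big)(v_{x-1}-v_x)
 =\frac1n\sum_{x=0}^{n-1}
 \Big[\varphi\Big(\frac{x+1}n\Big)-\varphi\Big(\frac xn\Big)\Big]v_x
 \longrightarrow0
\]
by the uniform continuity of $\varphi$.
\end{proof}

\section{Time variance of the kinetic energy}

This section is not needed for Theorem \ref{thm:main}. It shows that the time
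dependent form of the same scalar product gives \cite[Theorem 9.1]{KLO}.

\begin{theorem}\label{thm:var}
If $b=0$ and $a=-1/2$, then
\[
 \sum_{x=0}^n\frac1\theta\int_0^\theta
 \Big(\bar{p_x^2}(t)-\av{p_x^2}\Big)^2\dd t\le\frac{C}{n^2}.
\]
\end{theorem}

\begin{proof}
Let $\hat U(t)=U(t)-U$, and define $\hat Z,\hat V,\hat\Theta$ in the same way.
These matrices again solve \eqref{covt}. Put $\sigma_x=\hat V_{xx}$ and
$f_x=(\bar p_x)^2-\av{(\bar p_x)^2}$, and write
$\|f\|_2=\av{|f|^2}^{1/2}$. Since $\bar{p_x^2}-\av{p_x^2}=\sigma_x+f_x$, it
suffices to show that $\|\sigma\|_2+\|f\|_2\le C/n$.

Note that $(\hat\Theta-\hat V)_{xx}$ equals $-\sigma_0$ for $x=0$, and $f_x$
otherwise. In the following derivative, computed from \eqref{covt}, the terms
$\Phi\hat U\Phi:\hat Z$ and $\hat V:\Phi\hat Z$ cancel:
\begin{align*}
 \frac1{8\ga}\frac{\dd}{\dd t}
 \Big[\tr(\Phi\hat U\Phi\hat U)+2\hat Z:\Phi\hat Z+\|\hat V\|^2\Big]
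 &=-\hat Z:\Phi\hat Z+\hat V:(\hat\Theta-\hat V)\\
 &\le-\om_0^2\|\hat Z\|^2-\sigma_0^2+|\sigma|\,|f| .
\end{align*}
Averaging over a period gives
$\av{\om_0^2\|\hat Z\|^2+\sigma_0^2}\le\|\sigma\|_2\|f\|_2$. The diagonal of the
last equation in \eqref{covt} is
$\dot\sigma_x=-2(\Phi\hat Z)_{xx}+4\ga(\hat\Theta-\hat V)_{xx}$. Since $\sigma$
has mean zero, Wirtinger's inequality yields
\[
 \|\sigma\|_2^2\le\Big(\frac\theta{2\pi}\Big)^2\|\dot\sigma\|_2^2
 \le C\big(\|\sigma\|_2\|f\|_2+\|f\|_2^2\big).
\]
Hence $\|\sigma\|_2\le C\|f\|_2$. Finally, \eqref{four} gives
$|\tilde p(\ell)|\le|\tilde\cF(\ell)|/(2\ga\sqrt n)$, and
$\sum_\ell|\tilde\cF(\ell)|<\infty$ by \eqref{ass}. Therefore
$\|f\|_2\le\sup_t|\bar p(t)|^2\le C/n$.
\end{proof}

\section{Concluding remarks}

The proof of Proposition \ref{prop:key} uses nothing about $\Theta$ except that
it is diagonal. The proposition thus holds equally for the stationary chain with
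self-consistent reservoirs, and with a second thermostat of the same coupling in
place of the force. The pinning is essential to the argument, since it supplies
the lower bound $\Phi\ge\om_0^2$. We do not claim that the rate in \eqref{unif}
is optimal.

\appendix

\section{The proof of Theorem \ref{thm:per}}\label{app}

We use two known devices: conditioning on the flip times (see e.g.\ \cite{Sim}),
and the backward series for a random affine recursion (see \cite{DF}).

Fix $n$. Give the phase space the norm $\sqrt{2\cH}$, and let $\|\cdot\|_{\cH}$
be the associated operator norm. Given the Poisson processes, \eqref{dyn} is
linear, so $X=(q,p)$ can be written as
\[
 X(t)=\Psi_tX(0)+\eta_t+\xi_t .
\]
Here $\Psi_t$ is the flow with $\cF_n$ and $w$ switched off, the friction and the
flips being kept. The terms $\eta_t$ and $\xi_t$ are the responses to $\cF_n$ and
to $w$. Both $\Psi_t$ and $\eta_t$ are functions of the Poisson processes alone.
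Flips preserve $\cH$, and $\dot\cH=-2\ga p_0^2$ along $\Psi_t$. Hence
$\|\Psi_t\|_{\cH}\le1$, and the norm of $\eta_t$ is at most $t\sup|\cF_n|$.

\smallskip
\emph{Contraction.} With positive probability there is no flip in $[0,\theta_n]$,
and then $\Psi_{\theta_n}$ is a fixed matrix. If its norm were $1$, some nonzero
solution would keep its energy on $[0,\theta_n]$, so that $p_0\equiv0$ there. Then
$\ddot p=-\Phi p$, and rows $0,\dots,n-1$ of this equation give successively
$p_1\equiv0,\dots,p_n\equiv0$. Hence $\Phi q=0$ and the solution is zero, a
contradiction. Therefore
\[
 \kappa:=\bbE\|\Psi_{\theta_n}\|_{\cH}^2<1 .
\]

\emph{Uniqueness.} Run two solutions with the same noise. Their difference at time
$k\theta_n$ is a product of $k$ independent copies of $\Psi_{\theta_n}$ applied to
the initial difference. The norm of this product has second moment at most
$\kappa^k$, so the difference tends to zero in probability. If both solutions are
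periodic in law, their initial laws must therefore coincide.

\smallskip
\emph{Existence.} Let $(\Psi^{(k)},\eta^{(k)})_{k\ge1}$ be independent copies of
$(\Psi_{\theta_n},\eta_{\theta_n})$, independent of the noise in \eqref{dyn}. Since
$\kappa<1$, the series
\[
 Y=\sum_{k\ge1}\Psi^{(1)}\cdots\Psi^{(k-1)}\eta^{(k)}
\]
converges in $L^2$. By its form, $\Psi_{\theta_n}Y+\eta_{\theta_n}$ has the same
law as $Y$. Let $\Gamma$ be independent of everything else, with the Gibbs law
$\nu\propto e^{-\cH/T_-}\dd q\,\dd p$. Starting from $X(0)=\Gamma+Y$, we have
\[
 X(t)=(\Psi_t\Gamma+\xi_t)+(\Psi_tY+\eta_t).
\]
The measure $\nu$ is preserved by each flip, and by the unforced Langevin dynamics
between flips. So, given $Y$ and the Poisson processes, the first bracket has law
$\nu$, while the second is constant. Thus
\[
 \mu_t=\nu*\operatorname{Law}(\Psi_tY+\eta_t).
\]
In particular $\mu_{\theta_n}=\mu_0$, and the state is periodic. Its second moments
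are bounded in $t$. The remaining assertions follow because $\nu$ is a
nondegenerate centred Gaussian measure with $\int p_x^2\,\dd\nu=T_-$. \qed

\end{document}
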